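\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ah}{\hat{A}}
\newcommand{\od}{\odot}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\Lambda}
\newcommand{\de}{\Delta}
\newcommand{\om}{\omega}
\newcommand{\io}{\iota}
\newcommand{\vfi}{\varphi}
\newcommand{\vep}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newenvironment{demo}{\medskip\noindent\textbf{Proof :}\ \ }{\hfill\rule{2mm}{2mm}\bigskip\par}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{result}[definition]{Result}

\begin{document}

\begin{center}
{\huge\bf The completion of an algebraic quantum group determines its algebra}

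\bigskip
{\bf Claude. Autonomous unpublished manuscript}
\end{center}

\subsection*{Abstract}
Kustermans proved in \cite{K1} that the modular groups, the scaling group, the unitary antipode and the modular element of the completion of an algebraic quantum group restrict to the underlying algebra. We prove that every homomorphism between such completions restricts. So the completion functor from algebraic to locally compact quantum groups is full and faithful, and the algebra is uniquely determined by its completion. We also show that every connected locally compact group of symmetries of the completion acts locally finitely on the algebra.

\section*{Introduction}

An algebraic quantum group in the sense of Van Daele \cite{VD2} is a multiplier Hopf $^*$-algebra $(A,\de)$ with a positive left Haar functional. By \cite{KVD}, it can be completed to a locally compact quantum group $(M,\de)$. How much of the structure of $M$ is already present on $A$? The following is known :
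\begin{itemize}
\item Kustermans \cite{K1} showed that the modular groups $\sigma$ and $\sigma'$, the scaling group $\tau$, the unitary antipode $R$ and the powers of the modular element $\delta$ restrict to $A$, also for complex parameters.
\item De Commer and Van Daele \cite{DVD} sharpened this: $A$ is spanned by common eigenvectors of these one-parameter groups, and the scaling constant is $1$. A recent account is given in \cite{VD4}.
\item The algebra $A$ is determined by its completion for compact quantum groups \cite[theorem 5.1]{BMT}. Landstad and Van Daele \cite{LVD} proved the same for $C_0(G)$ and $C_r^*(G)$, where $G$ is a locally compact group.
\end{itemize}
The first two results deal with a fixed list of objects and use the special relations between them. The uniqueness results use Peter--Weyl theory or a compact open subgroup. It is not known whether a general algebraic quantum group has anything like a compact open subgroup; see the conjecture of Rollier in \cite{Rol}.

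\medskip

In this paper we replace the list by arbitrary homomorphisms and symmetries. We prove the following for all algebraic quantum groups :
\begin{itemize}
\item Every homomorphism between the completions of two algebraic quantum groups comes from a unique morphism of multiplier Hopf $^*$-algebras (theorem \ref{thm.mor} and corollary \ref{cor.ff}).
\item The algebra $A$ has an explicit description in terms of $(M,\de)$ alone (theorem \ref{thm.descr}). A locally compact quantum group therefore arises from at most one algebraic quantum group (corollary \ref{cor.core}).
\item Every connected locally compact group of symmetries of $(M,\de)$ acts locally finitely on $A$ (theorem \ref{thm.group}). The symmetries include all automorphisms of $(M,\de)$, the modular automorphisms and the multiplications by group-like unitaries.
\end{itemize}
The restriction and diagonalization theorems of \cite{K1} and \cite{DVD} come out as special cases (remark \ref{rem.old}). We do not decide which locally compact quantum groups are algebraic, and Rollier's conjecture remains open.

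\medskip

The first section collects what we need from the literature. The second one is about linear maps of finite rank, which allow us to turn approximations into equalities. The main idea is in the third section. There we compare two algebraic structures by using one on each leg of the comultiplication, so that they never have to be compatible with each other. Section 4 contains the results on homomorphisms and section 5 those on symmetries.

\medskip

A few conventions. The algebraic tensor product is written $\od$ and the flip $\chi$. Between von Neumann algebras, Hilbert spaces or normal maps, $\ot$ is the completed tensor product. A product of two subspaces is the linear span of the products of their elements. In a von Neumann algebra, \emph{dense} means $\sigma$-weakly dense, and a linear map is \emph{normal} if it is $\sigma$-weakly continuous.

\section{Algebraic quantum groups and their completions}

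Throughout the paper, $(A,\de)$ is a multiplier Hopf $^*$-algebra with a non-zero positive left invariant functional $\vfi$. We use the following facts from \cite{VD1}, \cite{VD2}, \cite{DVZ} and \cite{KVD}; see also \cite{VD3}.
\begin{enumerate}
\item The maps $a \ot b \mapsto \de(a)(b \ot 1)$ and $a \ot b \mapsto \de(a)(1 \ot b)$ are bijections of $A \od A$. There is a counit $\vep$.
\item There are local units: given $a_1,\ldots,a_n \in A$, some $e \in A$ satisfies $e a_i = a_i e = a_i$ for all $i$.
\item The functional $\vfi$ is faithful, and every left invariant functional is a multiple of it. There are an automorphism $\rho$ of $A$ and a multiplier $\delta \in M(A)$ with $\vfi(ab) = \vfi(b \rho(a))$ and $(\vfi \od \io)\de(a) = \vfi(a)\,\delta$.
\item There is a non-zero positive right invariant functional $\psi$. The functionals $\vfi(\,\cdot\,c)$, $c \in A$, form the same space $\ah$ as the functionals $\vfi(c\,\cdot\,)$, and as the functionals $\psi(\,\cdot\,c)$.
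\item Let $(H,\la)$ be a GNS-pair for $\vfi$. Left multiplication represents $A$ faithfully by bounded operators on $H$, and we regard $A$ as a subalgebra of $B(H)$. Write $A_r$ for its norm closure and $M = A''$. Then $\de$ extends to a normal unital $^*$-homomorphism $M \to M \ot M$. The pair $(M,\de)$ is a locally compact quantum group in the sense of \cite{KV}, whose left Haar weight extends $\vfi$.
\end{enumerate}
We call $(M,\de)$ the \emph{completion} of $(A,\de)$.

\medskip

By 2 and 3, the space $\ah$ consists precisely of the functionals $\lan \,\cdot\,\la(c),\la(d)\ran$ with $c,d \in A$. So we view $\ah$ as a subspace of $M_*$. It separates the points of $M$. It is stable under $\theta \mapsto \overline{\theta(\,\cdot\,^*)}$ and under $\theta \mapsto \theta(\,\cdot\,a)$ for $a \in A$. Each $\theta \in \ah$ equals $\theta(\,\cdot\,e)$ for some $e \in A$, and $\vfi(\,\cdot\,c)$ takes the value $\vfi(c)$ at $1$.

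\medskip

By a \emph{von Neumann bialgebra} $(N,\de)$ we mean a von Neumann algebra $N$ with a coassociative normal unital $^*$-homomorphism $\de : N \to N \ot N$. For $\om \in N_*$, we define normal maps from $N$ into $N$ by
$$\ell_\om(x) = (\om \ot \io)\de(x) \qquad \text{and} \qquad r_\om(x) = (\io \ot \om)\de(x) \ .$$
If $N = M$ and $\theta \in \ah$, both $\ell_\theta$ and $r_\theta$ map $A$ into $A$, because $\theta = \theta(\,\cdot\,e)$.

\section{Linear maps of finite rank}

Finite dimensional subspaces are closed. This gives the following principle, which we use repeatedly.

\begin{lemma} \label{lem.dense}
Consider a normal linear map $T$ from a von Neumann algebra $N$ into another one, and a dense subspace $D$ of $N$. If $T(D)$ is finite dimensional, then $T(N) = T(D)$.
\end{lemma}

The next lemma is a well known consequence of invariance.

\begin{lemma} \label{lem.fr}
Consider $\theta \in \ah$ and $a \in A$. Then the spaces $r_\theta(M)\,a$, \ $\ell_\theta(M)\,a$, \ $a\,r_\theta(M)$ and $a\,\ell_\theta(M)$ are finite dimensional and contained in $A$.
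\end{lemma}
\begin{demo}
Write $\theta = \vfi(\,\cdot\,c)$ and $a \ot c = \sum_i \de(p_i)(q_i \ot 1)$. For $x \in A$, left invariance gives
$$r_\theta(x)\,a = \sum_i (\io \od \vfi)\bigl(\de(x p_i)(q_i \ot 1)\bigr) = \sum_i \vfi(x p_i)\,q_i \ .$$
Similarly, write $\theta = \psi(\,\cdot\,c')$ and $c' \ot a = \sum_j \de(p_j')(1 \ot q_j')$. Then $\ell_\theta(x)\,a = \sum_j \psi(x p_j')\,q_j'$. Lemma \ref{lem.dense} now deals with the first two spaces. The other two follow by taking adjoints.
\end{demo}

From now on, fix $k \in A$ with $\vep(k) = 1$ and put $\ah_k = \{\, \om(\,\cdot\,k) \mid \om \in \ah \,\}$. Since $\ah$ separates points, the restriction of $\vep$ to a finite dimensional subspace of $A$ always extends to an element of $\ah$.

\begin{result} \label{res.units}
Consider $a \in A$.
\begin{enumerate}
\item If $\theta \in \ah$ and $\theta(1) = 1$, then $a \in \ell_\theta(A)\,a$ and $a \in a\,r_\theta(A)$.
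\item There exists $\nu \in \ah$ such that $r_\nu(a) = a$.
\end{enumerate}
\end{result}
\begin{demo}
The first statement follows from the two lemmas, because $\ell_\theta(1) = r_\theta(1) = 1$. For the second, write $\de(a)(1 \ot k) = \sum_i p_i \ot q_i$. Choose $\nu_0 \in \ah$ which agrees with $\vep$ on every $q_i$, and take $\nu = \nu_0(\,\cdot\,k)$.
\end{demo}

We can now recognize multipliers of $A$ inside $M$.

\begin{proposition} \label{prop.mult}
Consider $m \in M$ such that $\de(m)(k \ot 1) \in M \od M$. Then the space $E = \{\, \ell_\om(m) \mid \om \in \ah_k \,\}$ is finite dimensional and contains $m$. In particular, $m A \subseteq A$ and $A m \subseteq A$.
\end{proposition}
\begin{demo}
The elements of $E$ are slices of the finite tensor $\de(m)(k \ot 1)$, so $E$ is finite dimensional.

Take $\nu \in \ah$. Choose $\om_0 \in \ah$ which agrees with $\vep$ on the finite dimensional space $r_\nu(A)\,k$, and put $\om = \om_0(\,\cdot\,k)$. For $x \in A$ we get
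$$\nu(\ell_\om(x)) = \om_0(r_\nu(x)\,k) = \vep(r_\nu(x)) = \nu(x) \ .$$
By normality, $\nu(\ell_\om(m)) = \nu(m)$. So every $\nu \in \ah$ that vanishes on $E$ also vanishes on $m$. As $\ah$ separates points and $E$ is finite dimensional, $m$ belongs to $E$. The last statement follows from lemma \ref{lem.fr}.
\end{demo}

Our last tool is a form of the regularity of the completion.

\begin{lemma} \label{lem.Q}
Consider $\nu \in \ah$. There is a bounded operator $Q_\nu$ on $H$ such that $Q_\nu \la(x) = \la(r_\nu(x))$ for $x \in A$. The operator $y\,Q_\nu$ is compact for every $y \in A_r$.
\end{lemma}
\begin{demo}
Write $\nu = \lan \,\cdot\,\la(c),\la(d) \ran$ and put $\mu = \lan \,\cdot\,\la(c),\la(c) \ran$. For $x \in A$, the Cauchy--Schwarz inequality for slice maps gives $r_\nu(x)^* r_\nu(x) \leq \|\la(d)\|^2\, r_\mu(x^* x)$. Applying $\vfi$, we find
$$\|\la(r_\nu(x))\|^2 \leq \|\la(d)\|^2 \, \vfi(c^* \delta c) \, \|\la(x)\|^2 \ .$$
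So $Q_\nu$ exists. If $y \in A$, then $y\,Q_\nu$ has finite rank by lemma \ref{lem.fr}. The general case follows by norm approximation.
\end{demo}

\section{Local units along a morphism}

In this section, $(N,\de)$ is an arbitrary von Neumann bialgebra acting on a Hilbert space $K$. We single out a class of elements of $N$ which play the role of functions with compact support. Then we show that any morphism from $A$ into $N$ provides them with exact local units.

\begin{definition}
An element $c \in N$ is called \emph{localized} if there exists $\om \in N_*$ such that $\om(1) = 1$ and $\ell_\om(N)\,c$ is finite dimensional. The set of localized elements is denoted by $I(N)$.
\end{definition}

\begin{definition}
A \emph{morphism} from $(A,\de)$ to $(N,\de)$ is a $^*$-homomorphism $\pi : A \to N$ such that $\pi(A)K$ is dense in $K$ and
$$\de(\pi(a))\,(\pi(b) \ot 1) = (\pi \od \pi)\bigl(\de(a)(b \ot 1)\bigr) \qquad \text{for all } a,b \in A \ .$$
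\end{definition}

Fix such a morphism $\pi$. We first recall the unitary and the coaction that belong to it. This construction is standard, see \cite{K3} and \cite{MRW}.

For $X = \sum_i p_i \ot q_i \in A \od A$ and $\xi \in K$, put $[X,\xi] = \sum_i \pi(p_i)\xi \ot \la(q_i)$. These vectors span a dense subspace of $K \ot H$. Define
$$V\,[e \ot a,\xi] = [\de(a)(e \ot 1),\xi] \qquad \text{for } a,e \in A \text{ and } \xi \in K \ .$$
By left invariance, this formula preserves inner products. Since $\de(A)(A \ot 1) = A \od A$, it defines a unitary $V$ on $K \ot H$. For $x \in M$, we put $\gamma(x) = V(1 \ot x)V^*$.

\begin{lemma} \label{lem.V}
The map $\gamma$ sends $M$ into $N \ot M$, and the following properties hold :
\begin{enumerate}
\item $(\io \ot \gamma)\gamma = (\de \ot \io)\gamma$.
\item For $\nu \in \ah$, we have $\gamma\, r_\nu = (\io \ot r_\nu)\gamma$, and $V$ commutes with $1 \ot Q_\nu$.
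\item For $\om \in N_*$ and $x \in A$, the element $(\om \ot \io)\gamma(x)$ belongs to $A_r$.
\item For $a,x \in A$, $\xi,\eta \in K$ and $\theta = \vfi(\,\cdot\,a)$, we have
$$\lan V^*(\xi \ot \la(a)), \eta \ot \la(x^*) \ran = \lan \pi(r_\theta(x))\,\xi,\eta \ran \ .$$
\end{enumerate}
\end{lemma}
\begin{demo}
Take $x,e \in A$. The definition of $V$ gives $\gamma(x)[X,\xi] = [\de(x)X,\xi]$, hence
$$\gamma(x)(\pi(e) \ot 1) = (\pi \od \io)\bigl(\de(x)(e \ot 1)\bigr) \ . \qquad (*)$$
Letting $\pi(e)$ tend strongly to $1$, we see that $\gamma(x) \in N \ot M$. By normality, $\gamma(M) \subseteq N \ot M$. For the same reason, it is enough to check the identities for $\gamma$ on $x \in A$.

\smallskip
1. Multiply both sides, evaluated in $x$, on the right by $\pi(e) \ot \pi(e') \ot 1$. By $(*)$, the left hand side becomes
$$(\pi \od \pi \od \io)\bigl( (\io \od \de)\de(x)\,(e \ot e' \ot 1) \bigr) \ .$$
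For the right hand side, write $e \ot e' = \sum_i \de(p_i)(q_i \ot 1)$. Then $\pi(e) \ot \pi(e') = \sum_i \de(\pi(p_i))(\pi(q_i) \ot 1)$. Using $(*)$ and the morphism property once more, we get the same expression with $(\de \od \io)\de(x)$ in place of $(\io \od \de)\de(x)$.

\smallskip
2. Coassociativity gives $\de(r_\nu(x))(e \ot 1) = (\io \od r_\nu)(\de(x)(e \ot 1))$. Both statements follow from this, by $(*)$ and the definition of $V$.

\smallskip
3. If $\om = \om'(\,\cdot\,\pi(e))$, the element lies in $A$ by $(*)$. Such functionals form a subspace of $N_*$ which separates the points of $N$, so they are norm dense.

\smallskip
4. We may assume that $\eta = \pi(e)\eta'$. Write $\de(x^*)(e \ot 1) = \sum_i p_i \ot q_i$. The left hand side equals $\sum_i \vfi(q_i^* a)\,\lan \pi(p_i^*)\xi,\eta' \ran$, and $\sum_i \vfi(q_i^* a)\,p_i^* = e^*\,r_\theta(x)$.
\end{demo}

The rest of the paper depends on the next proposition. Notice that its hypothesis on $c$ does not involve $A$.

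\begin{proposition} \label{prop.key}
Consider $c \in I(N)$. Then there exists $f \in A$ such that $\pi(f)\,c = c$.
\end{proposition}
\begin{demo}
Take $\om \in N_*$ with $\om(1) = 1$ and $\ell_\om(N)\,c$ finite dimensional. Choose $a \in A$ with $\vfi(a) = 1$ and put $\theta = \vfi(\,\cdot\,a)$, so that $\theta(1) = 1$.

\medskip
\emph{Step 1. There is $y \in A_r$ such that $\gamma(y)(c \ot a) = c \ot a$.}

Define a normal unital map $\Theta : M \to M$ by $\Theta(x) = (\om \ot \io)\gamma(r_\theta(x))$. By parts 1 and 2 of lemma \ref{lem.V},
$$\gamma(\Theta(x)) = (\om \ot \io \ot \io)(\de \ot \io)\gamma(r_\theta(x)) = (\ell_\om \ot r_\theta)(\gamma(x)) \ .$$
The normal map $Z \mapsto (\ell_\om \ot r_\theta)(Z)\,(c \ot a)$ sends $N \od M$ into
$$\ell_\om(N)\,c \ \od \ r_\theta(M)\,a \ .$$
The first factor is finite dimensional by assumption and the second by lemma \ref{lem.fr}. So this map has finite rank on $N \ot M$, by lemma \ref{lem.dense}.

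Hence the normal map $x \mapsto \gamma(\Theta(x))(c \ot a)$ has finite rank on $M$. Its value at $1$ is $c \ot a$. By lemma \ref{lem.dense}, it takes this value at some $x \in A$. Put $y = \Theta(x)$. Then $y \in A_r$ by part 3 of lemma \ref{lem.V}.

\medskip
\emph{Step 2. The space $\pi(r_\theta(A))\,c$ is finite dimensional.}

Choose $\nu \in \ah$ with $r_\nu(a) = a$ (result \ref{res.units}). By lemma \ref{lem.Q}, the space $F = \ker(1 - y\,Q_\nu)$ is finite dimensional.

Take $\xi \in K$ and put $\zeta = V^*(c\,\xi \ot \la(a))$. Since $\la(a) \in aH$, step 1 shows that $\gamma(y)$ fixes $c\,\xi \ot \la(a)$. This means that $(1 \ot y)\zeta = \zeta$. Since $Q_\nu \la(a) = \la(a)$ and $1 \ot Q_\nu$ commutes with $V$, also $(1 \ot Q_\nu)\zeta = \zeta$. Hence $\zeta \in K \ot F$.

By part 4 of lemma \ref{lem.V}, we get $\pi(r_\theta(x))\,c\,\xi = 0$ whenever $x \in A$ and $\la(x^*) \perp F$. Such elements $x$ form a subspace of finite codimension in $A$, which does not depend on $\xi$.

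\medskip
\emph{Step 3. Conclusion.}

Put $E = \pi(r_\theta(A))\,c + \C\,c$. As $E$ is finite dimensional and $\pi$ is non-degenerate, there are $e_1,\ldots,e_n \in A$ such that no non-zero $z \in E$ satisfies $\pi(e_j)z = 0$ for all $j$. Let $e$ be a local unit for the $e_j$. Then $z \mapsto \pi(e)z$ is injective on $E$.

By result \ref{res.units}, there is $f \in r_\theta(A)$ with $ef = e$. The element $\pi(f)c - c$ lies in $E$ and is annihilated by $\pi(e)$. So it is zero.
\end{demo}

\section{The algebraic structure of a completion}

We first apply proposition \ref{prop.key} to the inclusion of $A$ in $M$. This gives a description of $A$ by one support condition and one finiteness condition. For groups, a description of this kind is given in \cite[section 3]{LVD}.

\begin{theorem} \label{thm.descr}
We have $I(M) = A\,M$ and
$$A = \{\, x \in I(M) \mid \de(x)(c \ot 1) \in M \od M \text{ for every } c \in I(M) \,\} \ .$$
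\end{theorem}
\begin{demo}
By the existence of local units, $AM$ consists of the $c \in M$ such that $fc = c$ for some $f \in A$. These elements are localized by lemma \ref{lem.fr}, and the converse is proposition \ref{prop.key}.

If $a \in A$ and $c = fc$, then $\de(a)(c \ot 1) = \de(a)(f \ot 1)(c \ot 1)$ is a finite tensor. Conversely, let $x$ belong to the right hand side. Then $x = fx$ with $f \in A$. As $k \in I(M)$, proposition \ref{prop.mult} gives $Ax \subseteq A$. So $x \in A$.
\end{demo}

Now let $(B,\de)$ be a second algebraic quantum group. Let $(N,\de)$ be its completion, acting on the GNS-space $K$ of $B$. An \emph{algebraic morphism} from $A$ to $B$ is a $^*$-homomorphism $\pi : A \to M(B)$ such that $\pi(A)B = B\pi(A) = B$ and $\de \pi = (\pi \od \pi)\de$.

\begin{theorem} \label{thm.mor}
Every morphism $\pi$ from $(A,\de)$ to $(N,\de)$ satisfies
$$\pi(A)\,B = B\,\pi(A) = B \ ,$$
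and so defines an algebraic morphism from $A$ to $B$. Every algebraic morphism arises in this way from a unique $\pi$.
\end{theorem}
\begin{demo}
Take $b \in B$. It is localized by lemma \ref{lem.fr}, applied to $B$. So proposition \ref{prop.key} gives $f \in A$ with $b = \pi(f)b$. Hence $B \subseteq \pi(A)B$. Moreover, for every $a \in A$,
$$\de(\pi(a))(b \ot 1) = (\pi \od \pi)\bigl(\de(a)(f \ot 1)\bigr)\,(b \ot 1) \ \in \ N \od N \ .$$
Choose $b$ with $\vep(b) = 1$ and apply proposition \ref{prop.mult} to $B$. We get $\pi(a)B \subseteq B$ and $B\pi(a) \subseteq B$. So $\pi(A)B = B$, and $B\pi(A) = B$ follows by taking adjoints.

Suppose that $m \in N$ is a multiplier of $B$. Then $\de(m)\de(b)(b' \ot 1) = \de(mb)(b' \ot 1)$ for $b,b' \in B$. So $\de(m) \in N \ot N$ acts on $B \od B$ as the algebraic extension of $\de$ to $M(B)$ does. Therefore the two ways of saying that $\pi$ respects the comultiplications are equivalent.

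\medskip

Conversely, let $\pi : A \to M(B)$ be an algebraic morphism, and let $\pi(A)$ act on the dense subspace $\la(B)$ of $K$. The formula for $V$, with $\xi \in \la(B)$, still defines a unitary. Part 4 of lemma \ref{lem.V} still holds for $\xi,\eta \in \la(B)$. So $\pi(r_\theta(x))$ is bounded for all $\theta \in \ah$ and $x \in A$. By result \ref{res.units}, every $\pi(a)$ is then bounded. It belongs to $N$ because $\pi(a)B \subseteq B$ and $B$ is dense in $N$. So $\pi$ is a morphism to $(N,\de)$. It is unique, because an element of $N$ is determined by its products with $B$.
\end{demo}

Homomorphisms of locally compact quantum groups have several equivalent descriptions, see \cite{K3} and \cite{MRW}. In one of them, a homomorphism is a non-degenerate $^*$-homomorphism, intertwining the comultiplications, from the universal C$^*$-algebra of one quantum group into the multiplier algebra of the reduced C$^*$-algebra of the other. For $(A,\de)$, the universal C$^*$-algebra is the enveloping C$^*$-algebra $A_u$ of $A$, constructed in \cite{K2}.

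\begin{corollary} \label{cor.ff}
Restriction to $A$ is a bijection from the set of non-degenerate $^*$-homomorphisms $A_u \to M(B_r)$ that intertwine the comultiplications onto the set of algebraic morphisms from $A$ to $B$. In other words, the completion functor is full and faithful.
\end{corollary}
\begin{demo}
We have $M(B_r) \subseteq N$, so such a restriction is a morphism from $(A,\de)$ to $(N,\de)$. Conversely, a morphism $\pi$ extends uniquely to $A_u$. As $\pi(A)B = B$, the extension is a non-degenerate $^*$-homomorphism into $M(B_r)$. It intertwines the comultiplications by continuity. Now apply theorem \ref{thm.mor}.
\end{demo}

Let us call a dense $^*$-subalgebra of a locally compact quantum group a \emph{core} if it is a multiplier Hopf $^*$-algebra for the restricted comultiplication and its elements are integrable for the left Haar weight. By \cite[section 2]{DVD}, integrability is automatic when such a subalgebra is contained in the reduced C$^*$-algebra.

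\begin{corollary} \label{cor.core}
A locally compact quantum group has at most one core. In particular, its reduced C$^*$-algebra has at most one norm dense multiplier Hopf $^*$-subalgebra. Every isomorphism between the completions of two algebraic quantum groups restricts to an isomorphism of these algebraic quantum groups.
\end{corollary}
\begin{demo}
Let $B$ be a core of a locally compact quantum group $(N,\de)$. The left Haar weight restricts to a non-zero positive left invariant functional on $B$. In the GNS-space of the weight, the closure of $\la(B)$ is invariant under $N$. The action of $N$ on it is normal, and it is faithful because $B$ is dense. So $(N,\de)$ is the completion of $(B,\de)$. Theorem \ref{thm.descr} describes $B$ in terms of $(N,\de)$ only, and all statements follow.
\end{demo}

For example, the algebra that Rollier \cite{Rol} constructs from a proper action on a discrete quantum space does not depend on the chosen action.

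\begin{remark} \rm
Integrability cannot be left out of the definition of a core. Take $z \in \C$ of modulus one that is not a root of unity. The characters $n \mapsto z^{jn}$, $j \in \Z$, span a dense Hopf $^*$-subalgebra of $\ell^\infty(\Z)$ which differs from the core.
\end{remark}

\section{The analytic structure of a group of symmetries}

We now return to one-parameter groups. The modular automorphisms do not preserve the comultiplication, so we work with a wider class of maps.

\begin{definition}
A $^*$-automorphism $\alpha$ of $M$ is called \emph{affine} if $\de\alpha = (\beta \ot \alpha)\de$ for some $^*$-automorphism $\beta$ of $M$. A \emph{symmetry} of $(M,\de)$ is a map $x \mapsto v\,\alpha(x)$, where $\alpha$ is affine and $v \in M$ is a unitary with $\de(v) = v \ot v$.
\end{definition}

\begin{proposition} \label{prop.sym}
Every symmetry maps $A$ onto $A$. So does the unitary antipode $R$.
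\end{proposition}
\begin{demo}
Let $\alpha$ be affine, with $\beta$ as in the definition. Then $\alpha^{-1}$ is affine too. Since $\ell_\om \alpha = \alpha\,\ell_{\om\beta}$ for $\om \in M_*$, we have $\alpha(I(M)) = I(M)$.

Coassociativity gives $(\de\beta \ot \alpha)\de = ((\beta \ot \beta)\de \ot \alpha)\de$. Slicing the last leg and using result \ref{res.units}, we find $\de\beta = (\beta \ot \beta)\de$ on $A$, and hence on $M$. So $\beta$ is affine, and $\beta(I(M)) = I(M)$. For $a \in A$ and $c \in I(M)$, it follows that
$$\de(\alpha(a))(c \ot 1) = (\beta \ot \alpha)\bigl(\de(a)(\beta^{-1}(c) \ot 1)\bigr) \ \in \ M \od M \ .$$
Theorem \ref{thm.descr} gives $\alpha(A) \subseteq A$. The same holds for $\alpha^{-1}$, so $\alpha(A) = A$.

If $\de(v) = v \ot v$, proposition \ref{prop.mult} applies to $v$ and $v^*$. So $vA = A$.

Finally, $R$ is an involutive $^*$-anti-automorphism of $M$ with $\de R = \chi(R \ot R)\de$. The pair $(A^{\rm op},\chi\de)$ is an algebraic quantum group with left Haar functional $\psi$, and $R$ is a morphism from it to $(M,\de)$. Theorem \ref{thm.mor} gives $A\,R(A) = A$. Applying $R$, we get $A\,R(A) = R(A)$.
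\end{demo}

An \emph{action by symmetries} of a topological group $G$ is a representation $\Phi$ of $G$ on $M$ such that every $\Phi_g$ is a symmetry and $g \mapsto \Phi_g(x)$ is $\sigma$-weakly continuous for every $x \in M$.

\begin{theorem} \label{thm.group}
Consider an action $\Phi$ by symmetries of a topological group $G$ which is a Baire space, for instance a locally compact or a Polish group.
\begin{enumerate}
\item Every $a \in A$ lies in a finite dimensional subspace of $A$ which is invariant under an open subgroup of $G$.
\item If $G$ is connected, then $A$ is a union of finite dimensional $G$-invariant subspaces.
\item If $G$ is connected and every $\Phi_g$ is an affine automorphism, then $\vfi\,\Phi_g = \vfi$ on $A$ for all $g \in G$.
\end{enumerate}
\end{theorem}
\begin{demo}
Fix $\theta \in \ah$ with $\theta(1) = 1$. Let $\mathcal{T}$ be the linear span of the maps
$$M \to M : z \mapsto \ell_\theta(x)\,\ell_\om(z) \qquad (x \in A, \ \om \in \ah_k) \ .$$
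By lemma \ref{lem.fr}, each $T \in \mathcal{T}$ is normal and of finite rank.

Take $b \in A$. By proposition \ref{prop.mult}, the elements $\ell_\om(b)$ with $\om \in \ah_k$ form a finite dimensional subspace $E_b$ of $A$ which contains $b$. So $\mathcal{T}b = \ell_\theta(A)\,E_b$ is finite dimensional by lemma \ref{lem.fr}, and it contains $b$ by result \ref{res.units}.

\medskip

Now take $a \in A$. By proposition \ref{prop.sym}, the number $d(g) = \dim \mathcal{T}\,\Phi_g(a)$ is finite for every $g \in G$. Linear independence is an open condition, so $d$ is lower semicontinuous. By the Baire property, $d$ is bounded on a non-empty open set $O$.

Choose $g_0 \in O$ where $d$ attains its maximum $n$ on $O$. Choose $T_1,\ldots,T_n \in \mathcal{T}$ such that the elements $T_j \Phi_{g_0}(a)$ are linearly independent. For $g \in O$ close to $g_0$, the elements $T_j \Phi_g(a)$ are still independent. So they form a basis of $\mathcal{T}\,\Phi_g(a)$, and
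$$\Phi_g(a) \in T_1(M) + \ldots + T_n(M) \ .$$
The right hand side is finite dimensional and does not depend on $g$. Applying $\Phi_{g_0}^{-1}$, we see that $E_U = \mathrm{span}\{\,\Phi_g(a) \mid g \in U\,\}$ is finite dimensional for some neighbourhood $U$ of the identity.

We finish with the minimality argument used in \cite[lemma 1.1]{LVD} and \cite[section 2]{DVD}. Choose $U$ such that $\dim E_U$ is minimal. Choose a symmetric neighbourhood $W$ of the identity with $W^2 \subseteq U$. Then $E_W = E_U$, so this space is invariant under the open subgroup generated by $W$. This proves 1, and 2 follows at once.

\medskip

For 3, let $\alpha = \Phi_g$ with $\de\alpha = (\beta \ot \alpha)\de$. Both $\alpha$ and $\beta$ preserve $A$, so $\vfi\,\alpha$ is a non-zero positive left invariant functional on $A$. Hence $\vfi\,\Phi_g = \lambda(g)\,\vfi$ for a homomorphism $\lambda$ from $G$ into $(0,\infty)$. Take $a \in A$ with $\vfi(a) = 1$. Its orbit is a norm bounded subset of a finite dimensional space. So $\lambda(g) = \vfi(\Phi_g(a))$ is bounded, and therefore $\lambda = 1$.
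\end{demo}

A bounded continuous representation of $\R$ on a finite dimensional space is a direct sum of unitary characters. Symmetries are isometric, so we obtain the next corollary.

\begin{corollary} \label{cor.R}
Consider an action $\Phi$ of $\R$ by symmetries. Then
$$A = \bigoplus_{\lambda > 0} A_\lambda \ , \qquad A_\lambda = \{\, a \in A \mid \Phi_t(a) = \lambda^{it} a \text{ for all } t \in \R \,\} \ .$$
So every element of $A$ is entire analytic for $\Phi$, and $\Phi_z(A) = A$ for all $z \in \C$. If the $\Phi_t$ are affine automorphisms, every $\Phi_z$ is an algebra automorphism of $A$ which preserves $\vfi$.
\end{corollary}

\begin{remark} \label{rem.old} \rm
In any locally compact quantum group \cite{KV}, one has
$$\de\tau_t = (\tau_t \ot \tau_t)\de \ , \qquad \de\sigma_t = (\tau_t \ot \sigma_t)\de \ , \qquad \de(\delta^{it}) = \delta^{it} \ot \delta^{it} \ ,$$
and $\sigma'_t = \delta^{it}\sigma_t(\,\cdot\,)\delta^{-it}$. So $\tau$, $\sigma$, $\sigma'$ and left and right multiplication by $\delta^{it}$ are actions by symmetries. For these five actions, corollary \ref{cor.R} and proposition \ref{prop.sym} give the restriction theorem of \cite{K1} on the reduced level.

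The invariance of $\vfi$ under $\tau$ says that the scaling constant is $1$. The five actions then commute, so $A$ is spanned by their common eigenvectors. This is the theorem of \cite{DVD}.
\end{remark}

Our last result was obtained for compact quantum groups by Chirvasitu and Patri \cite[corollary 2.12]{CP}. We give the automorphism group of $(M,\de)$ the topology of pointwise norm convergence on $M_*$.

\begin{corollary}
Suppose that $M_*$ is separable. Then the identity component $G$ of the automorphism group of $(M,\de)$ is compact.
\end{corollary}
\begin{demo}
The group $G$ is closed in the Polish group of surjective linear isometries of $M_*$, so theorem \ref{thm.group} applies to it. For $\alpha \in G$ and $a \in A$, we have $\vfi(\,\cdot\,a) \circ \alpha^{-1} = \vfi(\,\cdot\,\alpha(a))$. Hence the orbit of every element of $\ah$ is a bounded subset of a finite dimensional space. As $\ah$ is norm dense in $M_*$, all orbits in $M_*$ are relatively compact. A closed group of isometries with relatively compact orbits is compact, by Tychonoff's theorem.
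\end{demo}

Connectedness is needed in part 2 of theorem \ref{thm.group}. Indeed, a hyperbolic automorphism of the two-dimensional torus has infinite orbits on the non-trivial characters.

\end{document}
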